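\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\act}{\mathbb A}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Sub}{\mathcal S}
\newcommand{\Lb}{\overline L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\err}{err}

\newtheorem{teorema}{Theorem}[section]
\newtheorem{prop}[teorema]{Proposition}
\newtheorem{lemma}[teorema]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[teorema]{Definition}
\newtheorem{oss}[teorema]{Remark}

\begin{document}

\title[Globally strict subsolutions]{Globally strict subsolutions and exact correctors\\ for generic stationary ergodic Hamiltonians}
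\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex stationary ergodic Hamiltonian is known to have critical subsolutions that are strict outside the random Aubry set. We show that, in dimension at least two and for a free action, this exceptional set disappears once a $C^\infty$--generic stationary potential is added. The perturbed Hamiltonian has no bi--infinite geodesic at any energy level. For every value of the mean momentum it has a critical subsolution that is smooth and strict in the whole space. We also settle the existence problem for exact correctors in the generic case: one exists if and only if the stationary critical value exceeds the free one, and it is then unique.
\end{abstract}
\maketitle

\section{Introduction}

Let $\R^N$ act ergodically on a probability space $\Omega$, and let $H$ be a continuous stationary Hamiltonian, convex and superlinear in the momentum. A subsolution of
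\[
H(x,Dv,\omega)=a\qquad\text{in }\R^N
\]
is called \emph{admissible} if it has stationary increments and sublinear growth. The least level carrying such a subsolution is the \emph{stationary critical value} $c$. Without the admissibility requirement one gets the \emph{free critical value} $c_f\le c$. Admissible solutions at level $c$ are the \emph{exact correctors}.

Davini and Siconolfi \cite{DS12} attached to the critical equation a closed stationary set $\A(\omega)$, the \emph{random Aubry set}. Their main theorem \cite[Theorem 5.3]{DS12} gives an admissible critical subsolution that is weakly strict outside $\A(\omega)$, provided $c>c_f$ or the classical Aubry set is empty. In \cite{DS16} they removed this proviso, obtained strictness outside $\A(\omega)$ in the usual sense, and reached $C^{1,1}$ regularity for Tonelli Hamiltonians. These results parallel the compact theory of Fathi--Siconolfi \cite{FS} and Bernard \cite{Be}. There the Aubry set is never empty, and $C^{1,1}$ cannot in general be improved.

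The purpose of this paper is to show that a much stronger conclusion is typical in the random setting. Suppose that $N\ge2$ and that the action is free. We fix an arbitrary $H$ and perturb it, in the spirit of Ma\~n\'e \cite{Ma}, by a stationary potential $V$ with bounded derivatives of all orders. Let $\overline H_V$ be the effective Hamiltonian of $H-V$. We prove in Theorem \ref{main} that, for a residual set of potentials and for \emph{every} $P\in\R^N$, there is an admissible function $v$ of class $C^\infty$ with
\[
H(x,P+Dv(x,\omega),\omega)-V(x,\omega)<\overline H_V(P)\qquad\text{for \emph{every} }x\in\R^N,
\]
almost surely. Thus no exceptional set is left, and the regularity is $C^\infty$ although $H$ is only continuous. The reason is that $H-V$ has almost surely no bi--infinite geodesic, at any level. The conclusion cannot hold for all $V$, and it is false both in dimension one and in the periodic case, see Remark \ref{sharp}.

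Our second result, Theorem \ref{main2}, says that for generic $V$ the Hamiltonian $H-V$ has an exact corrector if and only if its two critical values differ, and that the corrector is then unique. Correctors may fail to exist \cite{LS,DS11}, and the case $N=1$ is treated in \cite{DS09}. Cardaliaguet and Souganidis \cite{CS} construct sublinear solutions at extreme points of the sublevels of the effective Hamiltonian, but these are not known to have stationary increments. Questions (1) and (1$'$) in \cite[Section 6]{DS12} ask whether a corrector forces the Aubry set to be nonempty, or rules out a globally strict subsolution. By our two theorems, when $c>c_f$ the opposite is the generic behavior.

Both proofs use a small potential that rewards travel along a network of very large mesh. The network is made stationary through the Rokhlin lemma and is analyzed by homogenization. For the first theorem it forces long geodesics to join points of a discrete set. Concavity of the distance with respect to the level then confines the geodesics of all levels to a single set of small volume. For the second theorem, the network forces the backward characteristics of any two approximate solutions almost to meet.

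Networks of fast roads are a familiar device for building examples in ergodic first--passage percolation \cite{HM,AB,BH}, and the comparison of crossing paths comes from the same field \cite{AW}. There the absence of bi--infinite geodesics for independent weights is a classical conjecture, whose planar case is the subject of the recent preprint \cite{OA}. No independence is assumed here.

Section \ref{sez prel} fixes the probabilistic framework, and Section \ref{sez HJ} collects the metric and homogenization tools. Strict subsolutions are treated in Section \ref{sez strict} and correctors in Section \ref{sez corr}. Section \ref{sez open} lists what remains open. The Appendix proves the form of the homogenization theorem that we use.

\section{Preliminaries}\label{sez prel}

The following notation is used throughout.
\[
\begin{array}{ll}
B_r(x),\ B_r&\text{closed balls of radius $r$ about $x$ and about $0$}\\
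\chi_E,\ E^c&\text{characteristic function and complement of $E$}\\
|E|&\text{Lebesgue measure of $E$}\\
\dens(G)&\text{fraction of a period cell occupied by a periodic set $G$}
\end{array}
\]
Curves are absolutely continuous, and may have duration zero. A \emph{mollifier} is a smooth probability density supported in the interior of $B_1$.

We let $(\Omega,\PP)$ be a standard Borel probability space with a Borel, measure preserving, ergodic action $(\tau_x)_{x\in\R^N}$. Unless the contrary is stated, we assume that
\begin{equation}\label{standing}
N\ge2\qquad\text{and the action is \emph{free},}
\end{equation}
that is, for almost every $\omega$ we have $\tau_x\omega\neq\omega$ for all $x\ne0$. Invariant null sets are discarded without mention.

A Lipschitz random function $v$ has \emph{stationary increments} if, for each $z$, the function $v(\cdot+z,\omega)-v(\cdot,\tau_z\omega)$ is almost surely (a.s.) constant. It is \emph{stationary} if this constant is $0$. It is \emph{admissible} if it has stationary increments and $\EE(v(x)-v(y))=0$ for all $x,y$. The last condition is equivalent to almost sure sublinearity at infinity, and stationary Lipschitz functions are admissible \cite[Theorems 2.9--2.11]{DS12}. We often omit $\omega$.

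We denote by $\V$ the Fr\'echet space of Borel functions $V(x,\omega)$ that are smooth in $x$, satisfy $V(x+z,\omega)=V(x,\tau_z\omega)$ identically, and have finite norms
\[
\|V\|_k=\max_{|\alpha|\le k}\,\sup_{x,\omega}|\partial_x^\alpha V(x,\omega)|,\qquad k=0,1,\dots
\]

The Rokhlin lemma for free actions of $\R^N$, due to Lind \cite{Li}, reads as follows. For $\eps>0$ and $Q=[0,s)^N$ there is a Borel set $F\subset\Omega$ such that the sets $\tau_xF$, $x\in Q$, are pairwise disjoint and their union has probability greater than $1-\eps$. We use it through the next statement.

\begin{lemma}\label{rokhlin}
Let $r,\eps>0$.
\begin{itemize}
\item[(i)] There is an a.s. nonempty stationary closed random set $C(\omega)$ whose points have mutual distances at least $r$, with $\PP(C\cap B_r\ne\emptyset)\le\eps$.
\item[(ii)] There are Borel maps $\xi:\Omega\to\R^N$ and $d:\Omega\to[0,\infty)$ with $\PP(d\le r)\le\eps$ and
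\[
\xi(\tau_x\omega)=\xi(\omega)+x,\qquad d(\tau_x\omega)\ge d(\omega)-|x|\qquad\text{for }|x|<d(\omega).
\]
If $G$ is a Borel set, periodic with a cell of diameter $r_0$, and $M>0$, then
\begin{equation}\label{phase}
\PP(\xi/M\in G)\le\dens(G)+\PP(d\le Mr_0).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Take a tower of probability close to $1$, with $s$ large. Set $\xi=x$ and $d=\dist(x,\partial Q)$ on $\tau_xF$, and $\xi=0$, $d=0$ outside the tower. Set $C(\omega)=\{x:\tau_x\omega\in F\}$. By invariance of $\PP$, the variable $\xi$ is uniformly distributed on the tower. This gives everything except \eqref{phase}, which follows by averaging $\chi_G(\xi(\tau_{My}\omega)/M)$ over $y$ in a cell containing $0$.
\end{proof}

\section{Stochastic Hamilton--Jacobi equations}\label{sez HJ}

Our assumptions on $H:\R^N\times\R^N\times\Omega\to\R$ are those of \cite{DS16}:
\begin{itemize}
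\item[(H1)] $\omega\mapsto H(\cdot,\cdot,\omega)$ is a Borel map into $C(\R^N\times\R^N)$;
\item[(H2)] $H$ is convex in $p$;
\item[(H3)] $H$ is superlinear and locally bounded in $p$, uniformly in $(x,\omega)$;
\item[(H4)] $H(x+z,p,\omega)=H(x,p,\tau_z\omega)$ identically.
\end{itemize}
The Lagrangian $L(x,q,\omega)=\max_p\{\langle p,q\rangle-H(x,p,\omega)\}$ has the same four properties. We write $\Sub_a$ for the set of admissible subsolutions at level $a$, and recall that $\Sub_c\ne\emptyset$ \cite{LS,DS11}.

For $V\in\V$, the Hamiltonian $H-V$ has Lagrangian $L+V$. Its critical values $c(V)$ and $c_f(V)$ are nonincreasing in $V$ and $1$--Lipschitz for $\|\cdot\|_0$. The stationary critical value of $H(x,P+p,\omega)-V(x,\omega)$ is $\overline H_V(P)$.

For a curve $\gamma$ we set
\[
\act_a(\gamma)=\int\big(L(\gamma,\dot\gamma,\omega)+a\big)\,\dd t,\qquad
\act^V_a(\gamma)=\act_a(\gamma)+\int V(\gamma,\omega)\,\dd t.
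\]
Let $h_t(x,y)$ be the minimum of $\act_0$ over the curves from $x$ to $y$ of duration $t$. Let $S_a(x,y)$ be the infimum of $\act_a$ over the curves from $x$ to $y$ of any duration.

\begin{definition}
An \emph{$a$--geodesic} is a curve realizing $S_a$ between its endpoints. An \emph{$a$--line} is a curve $\gamma:\R\to\R^N$ all of whose restrictions to compact intervals are $a$--geodesics. Bounded and constant lines are allowed.
\end{definition}

A function $u$ is a subsolution at level $a$ if and only if $u(y)-u(x)\le S_a(x,y)$ for all $x,y$. Closed curves with $\act_a<0$ exist if and only if $a<c_f$. For these facts see \cite{FS,DS16}. A curve from $x$ to $y$ is \emph{calibrated} by the subsolution $u$ if $u(y)-u(x)=\act_a(\gamma)$. It is then a geodesic, and its subarcs are calibrated.

\begin{lemma}\label{geod}
There is $K\geq1$ such that subsolutions at level $a$ and $a$--geodesics are $K$--Lipschitz. If $a\ge c_f+\mu$ with $\mu>0$, any two points of a closed convex set are joined by a curve minimizing $\act_a$ among the curves in that set. After enlarging $K$ in terms of $\mu$, every such curve satisfies
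\begin{equation}\label{bilip}
|t-s|/K\le|\gamma(t)-\gamma(s)|\le K|t-s|.
\end{equation}
The constants are uniform for $a$ in a bounded set and for the Hamiltonians $H-V$ with $\|V\|_0\le2$.
\end{lemma}

\begin{proof}
Segments run at unit speed cost at most $C$ times their length. Hence subsolutions are $C$--Lipschitz, and a minimizing arc of duration $T$ and displacement $z$ has action at most $C|z|$. Since $L+a\ge(C+1)|q|-C'$, we get $|z|\le C'T$. A subsolution at level $c_f$ shows that the action is at least $\mu T-C|z|$, so $\mu T\le2C|z|$. The same inequality bounds the durations along a minimizing sequence, and Tonelli's theorem gives existence.
\end{proof}

We need two more known facts. First, let $u$ be a subsolution that is a viscosity solution near $B_{KT}(x)$. By the Lax--Oleinik formula, $x$ is the final point of a calibrated curve of duration $T$. Second, let $C(\omega)$ be a nonempty stationary closed random set. If
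\begin{equation}\label{lax}
u(x,\omega)=\inf\{S_a(y,x,\omega):y\in C(\omega)\}
\end{equation}
is finite, then it is a stationary element of $\Sub_a$ and a solution outside $C(\omega)$ \cite[Proposition 4.1]{DS12}. Finiteness holds for $a>c$, because $S_a(y,x)\ge v(x)-v(y)+(a-c)|x-y|/K$ for $v\in\Sub_c$.

The \emph{random Aubry set} \cite[Definition 5.1]{DS12} is the largest stationary closed random set $\A$ such that $\inf_{y\in\A}\{g(y)+S_c(y,\cdot)\}$ is an exact corrector for every $g\in\Sub_c$. It is empty if no nonempty set has this property.

The next result is a version of the homogenization theorem of \cite{So,RT}; see also \cite{LS,DS11}. A proof under our assumptions is in the Appendix.

\begin{prop}\label{hom}
There is a convex superlinear function $\Lb:\R^N\to\R$, with $\min\Lb=-c$ and $\Lb(0)\ge-c_f$, such that for every $n$
\[
\err(n,M,\omega):=\sup\Big|\frac1M\,h_{Mt}(Mx,My,\omega)-t\,\Lb\Big(\frac{y-x}t\Big)\Big|
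\]
tends to $0$ in probability as $M\to\infty$. The supremum is over $x,y\in B_n$ and $0<t\le n$ with $|y-x|\le nt$.
\end{prop}

\begin{lemma}\label{scales}
\begin{itemize}
\item[(i)] Suppose that $\err(n,M_n,\omega_n)\to0$, that the curves $\gamma_n$ are $K$--Lipschitz, and that $\gamma_n(M_n\,\cdot)/M_n\to X$ uniformly on $[s,t]$. Then
\[
\liminf_n\frac1{M_n}\int_{M_ns}^{M_nt}L(\gamma_n,\dot\gamma_n,\omega_n)\ \ge\ \int_s^t\Lb(\dot X).
\]
\item[(ii)] Given $n$ and $r>0$ there is $\kappa(n,r)\in(0,r]$ with the following property. Let $\err(n,M,\omega)\le\kappa(n,r)$, and let $Y:[0,T]\to B_n$ be $n$--Lipschitz with $T\le n$. Then there is a curve $\gamma$ on $[0,MT]$, from $MY(0)$ to $MY(T)$, such that
\[
\sup_t\Big|\frac{\gamma(Mt)}M-Y(t)\Big|\le r,\qquad
\frac1M\int_0^{MT}L(\gamma,\dot\gamma,\omega)\le\int_0^T\Lb(\dot Y)+r.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a partition of $[s,t]$ and bound the action on each piece from below by $h$. The lower limit is then at least the $\Lb$--action of the polygonal interpolation of $X$. Now refine the partition.

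(ii) Divide $[0,T]$ into $m$ equal parts and join the corresponding points of $MY$ by minimizers for $h$. By Jensen's inequality the total action is at most $M(\int\Lb(\dot Y)+m\kappa)$. Each piece has action at most $C_nM(1/m+\kappa)$, and by superlinearity its length obeys a bound of the same form. Choose $m$ large and then $\kappa$ small.
\end{proof}

\section{Globally strict subsolutions}\label{sez strict}

Our main result is the following.

\begin{teorema}\label{main}
Assume \eqref{standing} and {\rm(H1)--(H4)}. There is a residual set $\G\subset\V$ such that every $V\in\G$ has the following properties.
\begin{itemize}
\item[(i)] Almost surely, $H-V$ has no $a$--line for any $a\in\R$.
\item[(ii)] For every $P\in\R^N$ there is an admissible $v$ which, almost surely, belongs to $C^\infty(\R^N)$ and satisfies
\[
H(x,P+Dv(x,\omega),\omega)-V(x,\omega)<\overline H_V(P)\qquad\text{for every }x\in\R^N.
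\]
Every admissible critical subsolution for $H(x,P+p,\omega)-V$ is a limit of such functions, uniformly on $\R^N$.
\item[(iii)] For every $P\in\R^N$, the random Aubry set of $H(x,P+p,\omega)-V$ is a.s. empty.
\end{itemize}
\end{teorema}

The proof comes after three propositions. The first one derives (ii) from (i). The idea of gaining strictness by averaging the Lax--Oleinik semigroup is taken from \cite{DS16}.

\begin{prop}\label{strict}
Suppose that $H$ has a.s. no $c$--line. For any $u\in\Sub_c$ and $\eps>0$ there is $v\in\Sub_c$ which a.s. is smooth and satisfies $|v-u|\le\eps$ and $H(x,Dv,\omega)<c$ on $\R^N$.
\end{prop}

\begin{proof}
Set
\[
u^-_t(x)=\min_y\{u(y)+h_t(y,x)\}+ct,\qquad u^+_t(x)=\max_y\{u(y)-h_t(x,y)\}-ct.
\]
By \cite[Section 2]{DS16}, these functions are Lipschitz in $(t,x)$ with a deterministic constant. Moreover $u_t^+\le u\le u_t^-$, the differences $u^\pm_t-u$ are stationary, and $H(x,Du_t^\pm)=c\pm\partial_tu_t^\pm$ almost everywhere. For $\lambda>0$ let
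\[
w^\pm=\int_0^\infty\lambda e^{-\lambda t}u_t^\pm\,\dd t,\qquad w=\frac{w^-+w^+}2,\qquad f=\lambda\,\frac{w^--w^+}2 .
\]
Then $w$ is admissible and $|w-u|\le C/\lambda$; we fix $\lambda$ with $C/\lambda\le\eps/2$. The function $f$ is stationary, continuous, bounded and nonnegative. Jensen's inequality and an integration by parts give $H(x,Dw^\pm)\le c\pm\lambda(w^\pm-u)$. Therefore
\[
H(x,Dw)\le c-f\qquad\text{a.e. in }\R^N.
\]
If $f(x)=0$, then $u_t^\pm(x)=u(x)$ for all $t$. For each $t$ there is then a curve on $[-t,t]$, calibrated by $u$, which is at $x$ at time $0$. These curves are $K$--Lipschitz, and any limit of them is a $c$--line. Hence a.s. $f>0$ everywhere.

It remains to regularize $w$ in a stationary way. Let $\rho$ be a mollifier, let $r\in(0,1)$, and let $w_k$ be the mollification of $w$ at scale $r/k$. Let $k(y)$ be the least $k$ such that
\[
f\ge1/k\quad\text{and}\quad H(x,Dw_k)\le c-f/2\qquad\text{on }B_1(y).
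\]
By convexity and continuity of $H$, the function $k(\cdot)$ is locally bounded. It is also measurable and stationary. The functions $\psi_k=\rho*\chi_{\{k(\cdot)=k\}}$ thus form a smooth, locally finite, stationary partition of unity, with $\sum_k|D\psi_k|\le\|D\rho\|_{L^1}$. For $v=\sum_k\psi_kw_k$ we have
\[
Dv=\sum_k\psi_kDw_k+\sum_k(w_k-w)D\psi_k .
\]
Every index contributing at $x$ satisfies $H(x,Dw_k(x))\le c-f(x)/2$ and $|w_k-w|\le Kr/k\le Krf(x)$. Since $H$ is locally Lipschitz in $p$, uniformly in $(x,\omega)$, we get $H(x,Dv)\le c-f/2+Crf$. Also, $v-w$ is stationary and bounded by $Kr$. It suffices to take $r$ small.
\end{proof}

The second proposition is deterministic, and it is here that $N\ge2$ is needed. Given a potential $U$ on $\R^N$, write
\[
J_a(X)=\int\big(\Lb(\dot X)+U(X)+a\big)\,\dd t.
\]
We call $X$ \emph{$J_a$--minimal} if it minimizes $J_a$ among the Lipschitz curves with the same endpoints and any duration.

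\begin{prop}\label{periodic}
Let $K,n,\delta,\eps>0$. There exist $R>0$, a lower semicontinuous $\Z^N$--periodic function $U:\R^N\to[0,3\delta]$, and a closed $\Z^N$--periodic set $G$ with $\dens(G)<\eps$, such that the following holds. If $|a|\le n$ and $X:[-R,R]\to\R^N$ is $K$--Lipschitz and $J_a$--minimal, then $X(0)\in G$.
\end{prop}

\begin{proof}
Let $R$ and $m$ be positive integers. Let $\Gamma_1$ be the locally finite union of the straight lines $z+\R e$, where $z,e\in\Z^N$ and $0<|e|\le KR+\sqrt N$. Put $\Sigma=\Gamma_1\cap m^{-1}\Z^N$. For a closed periodic set $\Gamma_2$, to be chosen later, define
\[
U_1=\delta\chi_{\Sigma^c}+\delta\chi_{\Gamma_1^c},\qquad U=U_1+\delta\chi_{(\Gamma_1\cup\Gamma_2)^c}.
\]
If $\Lb(0)+a<0$, resting on $\Sigma$ makes $J_a$ unbounded below, and no curve is minimal. So we assume $\Lb(0)+a\ge0$.

\smallskip
\emph{Step 1. We can choose $R$ and $m$, independently of $\Gamma_2$ and $a$, so that every $K$--Lipschitz minimal curve $X$ on $[0,R]$ can be replaced by another one on $[0,R]$, with the same endpoints, that meets $\Sigma$.}

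In this step $C$ depends only on $\Lb,K,n,\delta$. Suppose that $X$ avoids $\Sigma$, so that $U\ge\delta$ along $X$. Let $s<t$ and $z=X(t)-X(s)$. Jensen's inequality and comparison with a unit speed segment give
\begin{equation}\label{jensen}
(t-s)\Big(\Lb\Big(\frac z{t-s}\Big)+a+\delta\Big)\le J_a(X|_{[s,t]})\le C|z|.
\end{equation}
Since $\Lb(q)\ge\Lb(0)-C|q|$, it follows that $|X(t)-X(s)|\ge(t-s)/C_0$, with $C_0$ a constant of the same kind.

Let $q=(X(R)-X(0))/R$. Pick $z_0,e\in\Z^N$ within distance $\sqrt N$ of $X(0)$ and $Rq$, respectively. Go at unit speed from $X(0)$ to $z_0$, then at constant velocity to $z_0+e$ in time $R$, then at unit speed to $X(R)$. As $U\le\delta$ on $\Gamma_1$, this costs at most $R(\Lb(q)+a+\delta)+C$. On the other hand,
\[
J_a(X)\ge R(\Lb(q)+a+\delta)+\delta\,|\{t:X(t)\notin\Gamma_1\}|.
\]
Fix $R\geq 2C/\delta$. Then $X$ spends time at least $R/2$ in $\Gamma_1$.

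The number of straight lines of $\Gamma_1$ meeting a ball of radius $KR$ is bounded by some $k=k(R)$. Hence $X(s)$ and $X(t)$ lie on the same one for some $s,t$ with $t-s\ge R/(2k)$. These points are at least $R/(2kC_0)$ apart, so for $m$ large the segment between them meets $\Sigma$. Replace $X|_{[s,t]}$ by this segment, run at constant velocity. By the first inequality in \eqref{jensen} the cost does not increase.

\smallskip
\emph{Step 2. Choice of $\Gamma_2$.} Now $C$ may also depend on $R$ and $m$, but not on the large integer $j$. Up to integer translations, there are finitely many pairs $y,y'\in\Sigma$ with $|y-y'|\le2KR$. Fix one of them. Let $J_a^1$ be the functional with $U_1$ in place of $U$. For $|a|\le n$, let $f(a)$ be its minimum over the $K$--Lipschitz curves from $y$ to $y'$ of duration at most $2R$. By lower semicontinuity it is attained by some curve $Y_a$, of duration $T_a$. For all $a,a'$,
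\begin{equation}\label{concave}
\begin{split}
f(a)\le J^1_a(Y_{a'})&\le J^1_{a'}(Y_a)+(a-a')T_{a'}\\
&=f(a)+(a-a')(T_{a'}-T_a).
\end{split}
\end{equation}
In particular $T_a$ is nonincreasing, and so
\[
|(a-T_a)-(a'-T_{a'})|=|a-a'|+|T_a-T_{a'}|.
\]
Cover the range of $a\mapsto a-T_a$ by at most $Cj$ intervals of length $1/j$, and select one level for each interval that meets the range. By \eqref{concave}, every $a\in[-n,n]$ has a selected level $a'$ with
\begin{equation}\label{square}
J_a^1(Y_{a'})\le f(a)+j^{-2}.
\end{equation}
(This is the classical rate of approximation of a convex arc by polygons.) Let $\Gamma_2$ be the union of the selected curves, for all the pairs, and of their integer translates.

\smallskip
\emph{Step 3. Conclusion.} Let $X$ be as in the statement. Apply Step 1 on $[-R,0]$ and on $[0,R]$. This yields a $K$--Lipschitz minimal curve $Y$ through $X(0)$, of duration at most $2R$, with both endpoints in $\Sigma$. After an integer translation, the endpoints form one of our pairs. Since $U=U_1$ on $\Gamma_2$, inequality \eqref{square} gives
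\[
f(a)+\delta\,|\{t:Y(t)\notin\Gamma_1\cup\Gamma_2\}|\le J_a(Y)\le J_a(Y_{a'})\le f(a)+j^{-2}.
\]
Thus $X(0)$ belongs to $G:=\{x:\dist(x,\Gamma_1\cup\Gamma_2)\le K/(\delta j^2)\}$. Modulo $\Z^N$, the set $\Gamma_1\cup\Gamma_2$ consists of at most $Cj$ curves of length at most $C$. Therefore $\dens(G)\le Cj\cdot j^{-2(N-1)}\le C/j$, which is less than $\eps$ for $j$ large.
\end{proof}

We now carry this construction over to the random medium.

\begin{prop}\label{rare}
Let $n,\eps>0$. Every neighborhood of $0$ in $\V$ contains a nonempty open set of potentials $V$ for which the event
\[
\{\omega:\ \text{some $a$--line of $H-V$ with $|a|\le n$ meets }B_1\}
\]
has outer probability less than $2\eps$.
\end{prop}

\begin{proof}
Choose $\delta\in(0,1/3]$ so that the neighborhood contains $\{\|V\|_k<4\delta\}$ for all large $k$. Let $K$ be the Lipschitz constant of Lemma \ref{geod} for $|a|\le n$. Take $R,U,G$ from Proposition \ref{periodic}, and an open periodic set $G'\supset G$ with $\dens(G')<\eps$.

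Let $U_k\ge0$ be continuous periodic functions increasing to $U$. Choose $r_k\le1/k$ so that $U_k$ oscillates by at most $1/k$ on balls of radius $r_k$, and a mollifier $\rho_k$ supported in $B_{r_k}$. Take $M_k\ge k$ so large that $\|\partial^\alpha\rho_k\|_{L^1}\le M_k$ for $|\alpha|\le k$, and that $\err(k,M_k)\le\kappa(k,r_k)$ with probability at least $1-1/k$. Finally take $\xi_k,d_k$ from Lemma \ref{rokhlin} with $\PP(d_k\le(k+2)M_k)\le1/k$, and set
\[
V_k(x,\omega)=\int\rho_k(y)\,U_k\big(\xi_k(\tau_{x-M_ky}\,\omega)/M_k\big)\,\dd y .
\]
Then $V_k\in\V$ and $\|V_k\|_k\le3\delta$. Let $\theta_k(\omega)\in[0,1)^N$ represent $\xi_k(\omega)/M_k$ modulo $\Z^N$. If $d_k(\omega)>(k+2)M_k$, then
\begin{equation}\label{close}
|V_k(M_kx,\omega)-U_k(\theta_k+x)|\le1/k\qquad\text{for }x\in B_{k+1}.
\end{equation}

We claim that, for $k$ large, every $V$ with $\|V-V_k\|_0<1/k$ has the required property. Otherwise there are exceptions $V_k'$ along a subsequence. By \eqref{phase}, for $k$ large we can pick $\omega_k$ such that
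\[
\err(k,M_k,\omega_k)\le\kappa(k,r_k),\qquad d_k(\omega_k)>(k+2)M_k,\qquad\theta_k=\theta_k(\omega_k)\notin G',
\]
and such that $H-V'_k$ has an $a_k$--line $\gamma_k$ with $|a_k|\le n$ and $\gamma_k(0)\in B_1$. Along a further subsequence $a_k\to a$ and $\theta_k\to\theta\notin G'$, and $\theta_k+\gamma_k(M_k\,\cdot)/M_k$ converges on $[-R,R]$ to a $K$--Lipschitz curve $X$ with $X(0)=\theta$. Put
\[
I_k=\frac1{M_k}\,\act^{V'_k}_{a_k}\big(\gamma_k|_{[-M_kR,M_kR]}\big).
\]
Use Lemma \ref{scales} (i), estimate \eqref{close}, and $U_k\ge U_i$ for $k\ge i$. Letting $k\to\infty$ and then $i\to\infty$, we get $\liminf I_k\ge J_a(X)$.

Let $Y$ be a Lipschitz curve with the same endpoints as $X$. For $k$ large, Lemma \ref{scales} (ii) applies to $Y-\theta_k$. On the resulting curve, the value of $V'_k$ at time $M_kt$ is at most $U_k(Y(t))+3/k\le U(Y(t))+3/k$. Its endpoints can be joined to $\gamma_k(\pm M_kR)$ at a cost $o(M_k)$. Since $\gamma_k$ is a line, $\limsup I_k\le J_a(Y)$. So $X$ is $J_a$--minimal and $X(0)\notin G$, contrary to Proposition \ref{periodic}.
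\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{rare} with $\eps=1/n$ to $H-V_0$, for every $V_0\in\V$. This gives an open dense set $\G_n\subset\V$ on which its conclusion holds. Put $\G=\bigcap_n\G_n$ and let $V\in\G$. The events in the proposition increase with $n$, so all of them are null. Stationarity and a countable covering of $\R^N$ by unit balls give (i).

The Lagrangian of $H(x,P+p,\omega)-V$ is $L+V-\langle P,q\rangle$, whose lines do not depend on $P$. Hence (ii) follows from Proposition \ref{strict}.

For (iii), let $v$ be as in (ii) and suppose that the Aubry set is nonempty. The Lax extension of $v$ from it is a viscosity solution that lies above $v$ and equals $v$ on the set. So $v$ is a smooth test function from below at those points, which contradicts the strict inequality in (ii).
\end{proof}

\begin{oss}\label{sharp}
One cannot take $\G=\V$: for $H=|p|^2$ and $V=0$ no critical subsolution is strict anywhere. Neither half of \eqref{standing} can be dropped.

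In the periodic case $\Omega=\R^N/\Z^N$, admissible functions are periodic. A smooth strict critical subsolution would be uniformly strict, against the definition of $c$. So (ii) fails for every $V$.

If $N=1$, then (ii) fails whenever $\overline H_V(P)>c_f(V)$. To see this, take $P=0$, $V=0$, and write the $a$--sublevel of $H(x,\cdot,\omega)$ as $[p_a^-,p_a^+]$. A strict subsolution gives $\EE p_c^-<0<\EE p_c^+$. These inequalities persist at some level $a\in(c_f,c)$. A convex combination of $p_a^-$ and $p_a^+$ is then the derivative of an element of $\Sub_a$, which is impossible.
\end{oss}

\section{Exact correctors}\label{sez corr}

For $V\in\G$ the Aubry set is empty, so it cannot serve as a source set for correctors. They exist nonetheless.

\begin{teorema}\label{main2}
Assume \eqref{standing} and {\rm(H1)--(H4)}. There is a residual set $\G'\subset\G$ such that, for $V\in\G'$, the Hamiltonian $H-V$ has an exact corrector if and only if $c(V)>c_f(V)$. The corrector is then unique up to the addition of a random constant.
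\end{teorema}

The set $\{V:c(V)>c_f(V)\}$ is open. It contains $0$ if, for instance, $H=|p+e|^2$ with $e\ne0$. On this set, a corrector and a smooth globally strict critical subsolution coexist generically.

We will obtain the corrector as a limit of the following objects.

\begin{definition}
Let $\lambda>0$. A \emph{$\lambda$--quasi--corrector} is a function $u\in\Sub_a$, with $c\le a\le c+\lambda$, which with probability at least $1-\lambda$ is a viscosity solution at level $a$ in the interior of $B_{1/\lambda}$.
\end{definition}

They exist for every $\lambda$: use \eqref{lax} with $a=c+\lambda$ and the set of Lemma \ref{rokhlin} (i). An exact corrector is a $\lambda$--quasi--corrector for all $\lambda$.

\begin{prop}\label{unique}
Let $c>c_f$ and $\eps\in(0,1)$. Every neighborhood of $0$ in $\V$ contains a nonempty open set $\mathcal O$ for which there is $\lambda>0$ with the following property. If $V\in\mathcal O$ and $u,u'$ are $\lambda$--quasi--correctors of $H-V$ vanishing at $0$, then
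\[
\PP\big(\max_{B_1}|u-u'|>\eps\big)<\eps.
\]
\end{prop}

\begin{proof}
Let $K$ be as in Lemma \ref{geod} for levels in $[c-2,c+2]$ and $\mu=(c-c_f)/2$. Fix $\eta>0$, small in terms of $K$ and $\eps$ as required in Step 6. Let $\rho$ be a mollifier supported in the interior of $B_\eta$. Choose $0<\delta\le\min\{1,c-c_f\}$ so small that the interior of the neighborhood contains $\delta\,\rho*\chi$ for every stationary Borel function $0\le\chi\le1$. Put $b=c-\delta/2$, so that
\[
c_f+\mu\le b<c<b+\delta .
\]

\emph{Step 1. A grid.} For $a>c_f$ let $\sigma_a(z)=\inf_{t>0}t\,(\Lb(z/t)+a)$. This is the support function of the $a$--sublevel of the convex conjugate of $\Lb$. That sublevel has nonempty interior, since $\Lb(0)+a>0$. Hence $\sigma_a(z)+\sigma_a(-z)>0$ for $z\ne0$. The infimum is attained when $z\neq0$. As $\min\Lb=-c$, the function $\nu:=\sigma_{b+\delta}$ is positive away from $0$, whereas $\sigma_b$ takes negative values. So $\mathcal K=\{\sigma_b\le0\}$ is a closed convex cone with nonempty interior that contains no straight line, and $\sigma_b=0$ on $\partial\mathcal K$.

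Pick $e_1\in\partial\mathcal K\setminus\{0\}$ and let $\pi$ be the projection onto $\R^N/\R e_1$. The set $\pi(\partial\mathcal K)=\pi(\mathcal K)$ has nonempty interior. Define $\bar\nu(\pi x)=\min_t\nu(x-te_1)$. The level sets of $\bar\nu$ are negligible, by homogeneity. By Fubini's theorem, for almost every $z$ the set $\{y:\bar\nu(y-z)=\bar\nu(y)\}$ is negligible. We can therefore choose $e_2,\dots,e_N\in\partial\mathcal K$ so that $\pi e_2,\dots,\pi e_N$ are linearly independent and all their nonzero integer combinations $z$ have this property. Set
\[
\Lambda=\Z e_1+\dots+\Z e_N,\qquad\Gamma=\bigcup_j(\Lambda+\R e_j).
\]
We call $y\in\Gamma$ \emph{nearest} to $\theta$ if it minimizes $\nu(\theta-y)$ over $\Gamma$.

Now multiply $e_1$ by a large factor. This does not change $\Lambda+\R e_1$, so the nearest points stay within a fixed distance of $\theta$. The vertices of $\Gamma$, and its edges in the directions $e_2,\dots,e_N$, lie in parallel hyperplanes that move far apart. Moreover, almost no $\theta$ is equally $\nu$--distant from two different straight lines of $\Lambda+\R e_1$. So, for a large factor, there is a closed $\Lambda$--periodic set $G$, disjoint from $\Gamma$, with $\dens(G)>1-\eps/2$ and such that
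\begin{equation}\label{nearest}
\text{the points nearest to $\theta\in G$ all lie in one open edge $(w,w+e_1)$, $w\in\Lambda$.}
\end{equation}

For a Lipschitz curve $X$ let
\[
J(X)=\int\big(\Lb(\dot X)+b+\delta\chi_{\Gamma^c}(X)\big)\,\dd t .
\]
Off $\Gamma$, the integrand is at least $\max\{\delta/2,\nu(\dot X)\}$. At almost every time spent in $\Gamma$, the velocity is parallel to some $e_j$, and the integrand is at least $\sigma_b(\dot X)\ge0$. It can vanish only if $\dot X$ is a positive multiple of $e_j$ of norm at least some $s_0>0$, because $\Lb(0)+b>0$. Thus $J\ge0$, and a curve with $J=0$ runs forward along the edges with speed at least $s_0$.

\smallskip
\emph{Step 2. The potentials.} Let $u_0=\inf_{y\in\R^N}S_{b+\delta}(y,\cdot)$. It is a stationary element of $\Sub_{b+\delta}$, and $u_0\le0$. Given $M_n$ and maps $\xi_n,d_n$ as in Lemma \ref{rokhlin}, let $E_n(r)$ be the event
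\[
d_n>rM_n,\qquad\err(r,M_n)\le\kappa(n,1/n),\qquad\operatorname*{osc}_{B_{rM_n}}u_0\le M_n/n .
\]
Choose $M_n\ge n$, and then $\xi_n,d_n$, so that $\PP(E_n(2n))\ge1-1/n$. Note that $\tau_x\omega\in E_n(n)$ if $\omega\in E_n(2n)$ and $|x|\le nM_n$. From now on $n$ is large.

Let $\omega\in E_n(n)$ and $1\le j\le N$. Since $\sigma_b(e_j)=0$, Lemma \ref{scales} (ii) gives a curve from $0$ to $M_ne_j$ with $\act_b\le M_n/n$ that stays within distance $M_n/n$ of the segment $[0,M_ne_j]$. Minimizing in this convex set, we obtain such a curve that also satisfies \eqref{bilip}. The pairs formed by $\omega$ and a curve with these properties make up a Borel set with nonempty compact sections. Hence there is a Borel selection $g_j(\omega)$ \cite[Theorem 18.18]{Ke}.

Call $z$ a \emph{node} of $\omega$ if $\tau_z\omega\in E_n(n)$ and $\xi_n(\tau_z\omega)\in M_n\Lambda$. Call the curves $z+g_j(\tau_z\omega)$ its \emph{tracks}. All nodes within distance $nM_n$ of a node $z$ belong to $z+M_n\Lambda$. The union $\mathcal T_n(\omega)$ of all tracks is therefore locally finite, and it is a stationary closed random set. Put
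\[
V_n=\delta\,\rho*\chi_{\{\dist(\cdot,\mathcal T_n)>\eta\}}.
\]
This potential lies in the interior of the given neighborhood. It vanishes on $\mathcal T_n$ and equals $\delta$ at distance greater than $2\eta$ from $\mathcal T_n$.

Suppose that $z_n$ is a node of $\omega_n$, that the $\gamma_n$ are $K$--Lipschitz, and that $(\gamma_n(M_n\,\cdot)-z_n)/M_n\to X$ on a compact interval. If $X(t)\notin\Gamma$, then $V_n(\gamma_n(M_nt))=\delta$ for $n$ large. By Lemma \ref{scales} (i) and Fatou's lemma,
\begin{equation}\label{lower}
\liminf_n\frac{\act_b(\gamma_n)}{M_n}\ge\int\big(\Lb(\dot X)+b\big),\qquad
\liminf_n\frac{\act_b^{V_n}(\gamma_n)}{M_n}\ge J(X)\ge0 .
\end{equation}

\smallskip
\emph{Step 3. We have $\limsup_nc(V_n)\le b$.} There are numbers $\eps_n\ge0$, tending to $0$, such that for every $\omega$ and every $K$--Lipschitz curve $\gamma$ on $[0,M_n]$,
\[
\act_b^{V_n}(\gamma)\ge u_0(\gamma(M_n))-u_0(\gamma(0))-\eps_nM_n .
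\]
Indeed, if $V_n=\delta$ along $\gamma$, this holds with no error, since $u_0\in\Sub_{b+\delta}$. Otherwise $\gamma$ stays within distance $CM_n$ of a node. The increment of $u_0$ is then at most $M_n/n$, and the claim follows from \eqref{lower} by compactness.

Let $a=b+\eps_n$, and note that $a>c_f\ge c_f(V_n)$. Cut an $a$--geodesic of $H-V_n$ from $y$ to $x$ into arcs of duration $M_n$ and one shorter arc. Summing, we see that its action is at least $u_0(x)-u_0(y)-CM_n\ge u_0(x)-CM_n$. So formula \eqref{lax} for $H-V_n$, with source set $\R^N$, is finite. Hence $c(V_n)\le b+\eps_n$.

\smallskip
We will show that, for $n$ large, the conclusion holds with $\lambda_n=1/(nM_n)$ for all $V$ with $\|V-V_n\|_0<1/n$. Suppose that, along a subsequence, it fails for some $V_n'$ and some quasi--correctors $u_n,u'_n$, of levels $a_n,a_n'$. By Step 3, $\limsup a_n\le b$. Also $|a_n-a'_n|\le\lambda_n$.

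\smallskip
\emph{Step 4. Quasi--correctors are almost constant on the grid.} Let $\theta_n(\omega)$ represent $\xi_n(\omega)/M_n$ in a fixed cell of $\Lambda$, and put $z_n=-M_n\theta_n$. On $E_n(2n)$, every point of $z_n+M_n\Lambda$ in $B_{nM_n}$ is a node. Define
\[
\varphi_n(x)=\frac{u_n(z_n+M_nx)-u_n(z_n)}{M_n}.
\]
Fix $w\in\Lambda$ and $j$, and let $\Delta_n=\varphi_n(w+e_j)-\varphi_n(w)$.

Put $Z_n(\omega)=u_n(z_n(\omega),\omega)$, so that $|Z_n|\le CM_n$. On $E_n(2n)$ we have $z_n(\tau_{M_nw}\omega)=z_n(\omega)$. By stationarity of the increments,
\[
u_n(z_n+M_nw)=u_n(M_nw)+Z_n\circ\tau_{M_nw}\qquad\text{a.s. on }E_n(2n).
\]
The right--hand side has mean $\EE Z_n$, whatever $w$ is. Both sides are $O(M_n)$ on the whole of $\Omega$. It follows that $\EE\Delta_n\to0$.

On $E_n(2n)$ we can also test the subsolution $u_n$ along the track of this edge. If its duration is $M_nT$, then $|e_j|/K\le T\le K|e_j|$ and
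\[
\Delta_n\le1/n+(a_n-b+1/n)\,T .
\]
Since $\Delta_n$ is bounded, $\EE\Delta_n\to0$ and $\limsup a_n\le b$, we conclude that $a_n\to b$ and that $\Delta_n\to0$ in probability. The same holds for $u_n'$ and the corresponding functions $\varphi_n'$.

By \eqref{phase}, $\PP(\theta_n\notin G)\le\eps/2+o(1)$. Using a diagonal argument over the edges, we can pick $\omega_n\in E_n(2n)$ with the following properties:
\begin{itemize}
\item $\theta_n\in G$, and $\varphi_n,\varphi_n'\to0$ pointwise on $\Lambda$;
\item $u_n,u_n'$ are subsolutions in $\R^N$ and solutions in the interior of $B_{nM_n}$;
\item $u_n'(x_n)-u_n(x_n)>\eps$ for some $x_n\in B_1$, after exchanging $u_n$ and $u'_n$ if necessary.
\end{itemize}
Everything below is evaluated at $\omega_n$. Along a subsequence, $\theta_n\to\theta\in G$, and $\varphi_n\to\varphi$, $\varphi_n'\to\varphi'$ locally uniformly.

We claim that $\varphi=0$ on $\Gamma$. The rescaled tracks of an edge $[w,w+e_j]$ converge, up to a subsequence, to a curve covering that edge. Cut them at points converging to a given $y$ in the edge. By \eqref{lower} the rescaled actions of the two parts have nonnegative lower limits, and their sum is at most $1/n$. So both tend to $0$, and $0=\varphi(w+e_j)\le\varphi(y)\le\varphi(w)=0$. This proves the claim.

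Since $V_n'\le\delta+1/n$, Lemma \ref{scales} (ii) applied to segments also gives
\begin{equation}\label{nu}
\varphi(\theta)\le\nu(\theta-y)\qquad\text{for every }y\in\Gamma .
\end{equation}
Finally, $|\varphi|\le\beta$ for a constant $\beta$ depending only on $K$ and $\Lambda$. All this holds for $\varphi'$ too.

\smallskip
\emph{Step 5. Backward characteristics follow a common edge.} Put $T_0=4\beta/\delta$ and $R=2T_0+|e_1|/s_0+1$. Let $\gamma_n$ be calibrated by $u_n$ and end at $x_n$. Let $\gamma_n'$ be calibrated by $u'_n$ and end at $0$. Both can be defined on $[-M_nR,0]$. Along a subsequence, $(\gamma_n(M_n\,\cdot)-z_n)/M_n$ converges to a curve $X$ with $X(0)=\theta$. By \eqref{lower},
\begin{equation}\label{calib}
J(X|_{[s,t]})\le\varphi(X(t))-\varphi(X(s))\qquad\text{for }-R\le s\le t\le0.
\end{equation}
So $X$ spends time at most $T_0$ outside $\Gamma$. If $t_1$ and $t_0$ are the first and the last time at which it is in $\Gamma$, then $t_0-t_1>|e_1|/s_0$.

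We have $\nu(\theta-X(t_0))\le J(X|_{[t_0,0]})\le\varphi(\theta)$. By \eqref{nu}, the point $X(t_0)$ is nearest to $\theta$, so it lies in the open edge $(w,w+e_1)$ given by \eqref{nearest}. By \eqref{calib}, $J(X|_{[t_1,t_0]})=0$. Hence $X$ reaches $X(t_0)$ by running along that edge from $w$.

On $[M_nt_1,M_nt_0]$ we have $\act_b^{V_n}(\gamma_n)=o(M_n)$ by calibration, and $\act_b(\gamma_n)\ge-o(M_n)$ by \eqref{lower}. Thus $\int V_n(\gamma_n)=o(M_n)$ on this interval.

The same reasoning applies to $\gamma'_n$, with the same edge. So there are a nontrivial segment $[p,p']\subset(w,w+e_1)$ and subarcs of $\gamma_n$ and $\gamma'_n$ whose rescaled limits run through $[p,p']$ from $p$ to $p'$. Let $g_n$ be the track of this edge. For $n$ large no other track comes within $2\eta$ of the subarcs. Therefore each subarc spends only time $o(M_n)$ at distance greater than $2\eta$ from $g_n$.

\smallskip
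\emph{Step 6. The characteristics almost meet.} Sample the subarc of $\gamma_n$ at time steps $\eta$, obtaining points $y_0,y_1,\dots$ Call the index $i$ \emph{good} if $|y_i-g_n(s_i)|\le(K+2)\eta$ for some parameter $s_i$. After a bad index, the curve stays at distance greater than $2\eta$ from $g_n$ for a time $\eta$. So there are $o(M_n)$ bad indices. If $i<i'$ are consecutive good indices, \eqref{bilip} gives
\[
|s_i-s_{i'}|\le K(3K+4)(i'-i)\,\eta .
\]
The intervals with endpoints $s_i,s_{i'}$ cover the interval $I_n$ between the first and the last of these parameters. Those with $i'>i+1$ have total length $o(M_n)$. On the others, $g_n$ is within $C_1\eta$ of $\gamma_n$, where $C_1$ depends only on $K$.

The curve $\gamma_n'$ gives in the same way an interval $I_n'$. For both curves, the first and last good samples are $z_n+M_np+o(M_n)$ and $z_n+M_np'+o(M_n)$. By \eqref{bilip}, the endpoints of $I_n$ and $I_n'$ agree up to $o(M_n)$, and $|I_n|\ge M_n|p-p'|/K-o(M_n)$. Hence some point of $g_n$ is within $C_1\eta$ of both curves. We obtain points $y$ on $\gamma_n$ and $y'$ on $\gamma'_n$ with $|y-y'|\le2C_1\eta$.

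Now test each function along the curve calibrated by the other. Since $|a_n-a_n'|M_nR\le R/n$,
\begin{align*}
u_n'(x_n)-u_n'(y)&\le u_n(x_n)-u_n(y)+R/n,\\
u_n(0)-u_n(y')&\le u_n'(0)-u_n'(y')+R/n .
\end{align*}
Adding, we find
\[
\eps<u_n'(x_n)-u_n(x_n)\le2K|y-y'|+2R/n\le4KC_1\eta+2R/n.
\]
If $\eta$ was chosen with $4KC_1\eta<\eps$, this is a contradiction for $n$ large.
\end{proof}

We turn to the case of equal critical values. The obstruction used below is the one in \cite{DS11}, namely linear growth of the critical distance. The point is to produce it on an open set of potentials.

\begin{prop}\label{none}
Let $c=c_f$. Every neighborhood of $0$ in $\V$ contains a nonempty open set of potentials $V$ with the following property: if $H-V$ has an exact corrector, then it a.s. has a line.
\end{prop}

\begin{proof}
Let $\delta\in(0,1)$ be small. Choose $R$ so that, with positive probability, $B_R$ contains a closed curve with $\act_{c-\delta/4}<0$. By ergodicity, a.s. some ball of radius $R$ contains one. Take $C(\omega)$ from Lemma \ref{rokhlin} (i), with $r$ large in terms of $R$ and $\delta$. After translating $C$ by a suitable fixed rational vector, such a curve lies in $C+B_{R+1}$ with positive probability.

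Put $R_1=R+3$, and call the balls $B_{R_1}(z)$, $z\in C$, \emph{wells}. Mollification at unit scale gives $V_1\in\V$ that vanishes on $C+B_{R+1}$, equals $\delta$ outside the wells, and satisfies $\|V_1\|_k\le C_k\delta$ with $C_k$ independent of $R$ and $r$. Let $\|V-V_1\|_0<\delta/4$. The closed curve above shows that $c(V)\ge c_f(V)\ge c-\delta/2$. Hence $V+c(V)\ge c+\delta/4$ outside the wells.

Let $u$ be a corrector of $H-V$, and let $\gamma:(-\infty,0]\to\R^N$ be calibrated by $u$, with $\gamma(0)=0$. Let $v$ be an admissible critical subsolution for $H$. The function $w=u-v$ is $2K$--Lipschitz and sublinear. Outside the wells it increases along $\gamma$ at rate at least $\delta/4$.

Follow $\gamma|_{[-t,0]}$ and, whenever it meets a well, skip to its last visit to that well. Let $k$ be the number of skips and $T$ the total duration of the remaining arcs. Then
\begin{gather*}
(k-1)(r-2R_1)\le KT,\qquad|\gamma(-t)|\le KT+2R_1k,\\
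w(0)-w(\gamma(-t))\ge\delta T/4-4KR_1k .
\end{gather*}
For $r$ large these give $w(0)-w(\gamma(-t))\ge\delta|\gamma(-t)|/(16K)-C'$, with $C'$ independent of $t$. Since $w$ is sublinear, $\gamma$ is bounded. Any limit of the curves $\gamma(\cdot-t)$, as $t\to\infty$, is then a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal U=\{V:c(V)>c_f(V)\}$. Apply Proposition \ref{unique} to $H-V_0$ for every $V_0\in\mathcal U$. This gives open dense sets $\mathcal O_m\subset\mathcal U$ such that each $V\in\mathcal O_m$ satisfies its conclusion with $\eps=1/m$, for some $\lambda$. Likewise, the conclusion of Proposition \ref{none} holds on an open dense subset $\mathcal O'$ of $\V\setminus\overline{\mathcal U}$. The set
\[
\G'=\G\cap\bigcap_m(\mathcal O_m\cup\mathcal O')
\]
is residual. If $V\in\G'\setminus\mathcal U$, then $V\in\mathcal O'$, and there is no corrector by Theorem \ref{main} (i).

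Let $V\in\G'\cap\mathcal U$, so that $V\in\mathcal O_m$ for all $m$. Take $2^{-k}$--quasi--correctors $u_k$ of $H-V$ with $u_k(0)=0$. They form a Cauchy sequence in probability in $C(B_1)$. By stationarity of the increments, the same is true in $C(\R^N)$. So a subsequence converges a.s., locally uniformly, to some $u$. The limit has stationary increments, and $\EE u(x)=0$ by dominated convergence. By the Borel--Cantelli lemma and the stability of viscosity solutions, $u$ solves the critical equation in $\R^N$. It is therefore an exact corrector.

Finally, let $u,u'$ be correctors vanishing at $0$. Then $\PP(\max_{B_1}|u-u'|>1/m)<1/m$ for every $m$. So they agree a.s. on $B_1$, and hence on $\R^N$.
\end{proof}

\section{Open questions}\label{sez open}

Theorem \ref{main} holds for all $P$ at once. Theorem \ref{main2}, applied to the Hamiltonians $H(x,P+p,\omega)$, covers only a prescribed countable set of vectors $P$, because the grid in its proof depends on $P$.

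\medskip
(1) \emph{For generic $V$, is there a corrector for every $P$ with $\overline H_V(P)>c_f(V)$?}
\medskip

Between the free and the periodic actions lie those that are periodic in some directions only. We have not treated them.

\medskip
(2) \emph{Do the two theorems hold whenever the periods of the action span a subspace of codimension at least two?}
\medskip

Finally, a category argument gives no information on any particular medium.

\medskip
(3) \emph{Which Poissonian potentials, added to $|p|^2$, satisfy the conclusions of Theorem \ref{main}?}

\appendix
\section{}

\begin{proof}[Proof of Proposition \ref{hom}]
We have $|h_t(x,y)|\le C_nt$ if $|x-y|\le nt$. Adding a segment at each end of a curve gives
\begin{equation}\label{ends}
h_{t+2s}(x',y')\le h_t(x,y)+C_ns\qquad\text{if }|x-x'|,\ |y-y'|\le ns .
\end{equation}
For each $q$, Kingman's theorem shows that $h_t(-tq,0)/t$ converges a.s. and in $L^1$. By \eqref{ends} the limit is invariant under the action, so it is a constant $\Lb(q)$. The function $\Lb$ is convex because $(t,z)\mapsto\EE h_t(0,z)$ is subadditive. It is superlinear because, for every $A$, there is $C_A$ with $L\ge A|q|-C_A$.

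By stationarity, $h_{Mt}(Mx,My)/M\to t\Lb((y-x)/t)$ in probability for each fixed $(t,x,y)$. In the range that defines $\err(n,M)$, both quantities are $O(t)$, so small values of $t$ can be ignored. For the other values, and for $s$ small, \eqref{ends} bounds $h_{Mt}(Mx,My)/M$ from above and from below, up to $Cs$, by its values at nearby points of a finite net of mesh $s$. Since the limit is continuous, $\err(n,M)\to0$ in probability.

The same argument with the final point fixed at $0$ shows that, almost surely, $h_t(-tq,0)/t\to\Lb(q)$ locally uniformly in $q$. By superlinearity, $\inf_yh_t(y,0)/t\to\min\Lb$ a.s. Hence, for $a>-\min\Lb$, formula \eqref{lax} with source set $\R^N$ is finite, and $c\le a$. Conversely, for $v\in\Sub_c$,
\[
h_t(-tq,0)+ct\ge v(0)-v(-tq)=o(t),
\]
so that $\Lb\ge-c$. Finally, $h_t(0,0)+c_ft\ge0$ gives $\Lb(0)\ge-c_f$.
\end{proof}

\end{document}
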